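# Quantized fragmentation of a QCD string of arbitrary shape

Claude

*Autonomous unpublished manuscript*

## Abstract

**The model of quantized string fragmentation is solved without assuming a helix or a constant pitch. The helical model's 3% error on the η mass is traced to an exact identity and removed. The π, η and η′ masses and the measured like-sign momentum difference allow exactly two chains of hadron momenta. In one of them the lightest symmetric five-quantum baryon has mass $939^{+8}_{-5}$ MeV. For any shape, the three meson masses imply a sharp lower bound of 81 MeV on the like-sign momentum difference.**

## 1 Introduction

The helical QCD string was proposed in 1998 [1] as a refinement of the Lund model [2]. Fifteen years later Todorova-Nová observed that causally connected breakups of such a string, spaced by multiples of a fixed phase, reproduce the masses of π, η and η′ within 3% [3]. ATLAS then reported pion triplets with the expected correlations [4]. The model was extended to nucleons with 1% precision [5], and these results were summarized in [6]. The latest account known to me, which includes Run 2 data, still quotes a precision of 1–3% [7].

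All these calculations assume an ideal helix of constant pitch. This leaves open which predictions come from quantization and which from the assumed shape, and whether another shape would do better. Here I keep the causal breakup rule, the quantization postulate and the particle assignments of [3,5,6], and treat the shape as unknown.

The method borrows two classical ideas: sequences whose mutual distances depend only on the difference of their labels [8], and the splitting of a symmetric Toeplitz matrix into even and odd parts [9]. The results are exact statements within the model, which neglects quark masses and is not derived from QCD.

## 2 Induced gluon splitting

A massless quark runs along the string at the speed of light and triggers the next breakup. Its path is a null curve $x(s)$, and the hadron formed between vertices $A$ and $B$ has four-momentum $\kappa(x_B-x_A)$, where $\kappa$ is the string tension. For a helix of radius $R$ cut in phase steps $\Delta\Phi$, this gives the formula of [3],

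$$m_n=\kappa R\sqrt{(n\Delta\Phi)^2-4\sin^2(n\Delta\Phi/2)}. \tag{1}$$

Now let the curve be arbitrary, and let $p_k$ be the four-momentum of its $k$-th quantum. Call a sequence of at least five future timelike vectors $p_k$ a **quantized chain** if, for each $n\le5$, the mass $m_n$ of $n$ consecutive quanta does not depend on where they start. Every such chain comes from a null curve, because each $p_k$ is a sum of two future null vectors.

Write $m=m_1$. By induction on $r\le4$, the product $p_k\cdot p_{k+r}$ is independent of $k$. So is the momentum difference $Q_r$ at rank difference $r$, defined by $p_k\cdot p_{k+r}=m^2+Q_r^2/2$. As in [4],

$$m_n^2=n^2m^2+\sum_{r=1}^{n-1}(n-r)\,Q_r^2 .$$

In particular,

$$2Q_1^2+Q_2^2=m_3^2-9m^2, \tag{2}$$

$$D\equiv m_5^2-3m_3^2+2m^2=2(Q_3^2-Q_1^2)+Q_4^2 . \tag{3}$$

The states $n=1,3,5$ are π, η and η′. I use $m=138.04$ MeV (the isospin average), $m_3=547.862$ MeV and $m_5=957.78$ MeV [10]. These give $D=54\,994\ \mathrm{MeV}^2$.

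### Origin of the 3% error

Label five consecutive quanta $p_{-2},\dots,p_2$, and set $d_1=p_1-p_{-1}$ and $d_2=p_2-p_{-2}$. Then

$$d_1^2=-Q_2^2,\qquad d_2^2=-Q_4^2,\qquad d_1\cdot d_2=-(Q_3^2-Q_1^2).$$

If $d_2=2c\,d_1$ for some number $c$, it follows that

$$Q_3^2-Q_1^2=2cQ_2^2,\qquad Q_4^2=4c^2Q_2^2,\qquad D=4c(1+c)Q_2^2 . \tag{4}$$

A helix of constant pitch has this property with $c=\cos\Delta\Phi$, and it has $Q_2^2=2(1+c)Q_1^2$. The observed ordering $Q_2<Q_1$ therefore forces $c<-1/2$. Hence $D\le0$, that is,

$$m_3\ge\sqrt{(m_5^2+2m^2)/3}=564\ \text{MeV}.$$

The value of 565 MeV obtained in [3] is thus essentially the best that such a helix can give with the π and η′ masses fixed.

### Solution for arbitrary shape

**Result 1.** *Let $m,m_3,m_5,Q_2$ be given, and define $Q_1$ and $D$ by (2) and (3). Suppose that $D>0$, $Q_2<Q_1$ and*

$$D/8<Q_2^2\le m\sqrt D .$$

*Up to Lorentz transformations and spatial reflections, exactly two quantized chains of each length have these values. They are the alternating chain*

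$$p_k=\big(E,\ p_T\cos k\theta,\ p_T\sin k\theta,\ (-1)^k b\big) \tag{A}$$

*and the screw chain*

$$p_k=\big(m_T\cosh k\Delta y,\ p_T\cos k\theta,\ p_T\sin k\theta,\ m_T\sinh k\Delta y\big), \tag{S}$$

*with parameters given by (5) and by (9)–(10), respectively.*

For the physical masses, the hypotheses hold for $83\le Q_2\le179$ MeV.

*Proof.* Consider a set of vectors that includes a timelike one. A vector in their span that is orthogonal to all of them is null and orthogonal to a timelike vector, so it vanishes. The scalar products therefore determine all linear relations in the set, and they determine the set up to an isometry of Minkowski space. In particular, a relation among five consecutive quanta holds all along the chain.

Define

$$w_0=p_0,\qquad w_1=\tfrac12(p_1+p_{-1}),\qquad w_2=\tfrac14(p_2+2p_0+p_{-2}).$$

Each $w_j$ is orthogonal to $d_1$ and $d_2$. Since $w_0$ is timelike, the span of $d_1,d_2$ is spacelike. Also $d_1\ne0$, because $Q_2>0$.

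*Case 1: $d_2=2c\,d_1$.* By (4), $c(1+c)=D/4Q_2^2$, which lies between 0 and 2. One root is in $(0,1)$ and the other is below $-1$. The lower root would give

$$c^2=\frac{D}{4Q_2^2}-c>1+\frac{D}{4Q_2^2}\ge1+\frac{Q_2^2}{4m^2}.$$

However, $Q=2m\sinh(y/2)$ for two quanta at relative rapidity $y$, and relative rapidity obeys the triangle inequality. Applied to $p_{-2},p_0,p_2$, this gives $Q_4^2\le4Q_2^2(1+Q_2^2/4m^2)$. Since $Q_4^2=4c^2Q_2^2$, the lower root is excluded.

Thus $c$ is fixed, and (4) fixes $Q_3$ and $Q_4$. The five quanta are determined, and the relation $d_2=2c\,d_1$ determines the rest of the chain. Chain (A) obeys this relation and has the required $m,Q_1,Q_2,D$ when

$$\cos\theta=c=\frac{\sqrt{1+D/Q_2^2}-1}{2},\qquad p_T^2=\frac{Q_2^2}{4(1-c^2)},$$

$$4b^2=Q_1^2-\frac{Q_2^2}{2(1+c)}>0,\qquad E^2=m^2+p_T^2+b^2 . \tag{5}$$

*Case 2: $d_1,d_2$ are independent.* The $w_j$ then lie in the plane orthogonal to both. Put

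$$a=1+\frac{Q_1^2}{2m^2},\qquad \delta=\frac{Q_2^2}{4m^2},\qquad h=a^2-1-\delta>0 .$$

Direct expansion shows that $w_i\cdot w_j=\nu_{i+j}$, where

$$\nu_0=m^2,\qquad \nu_1=m^2a,\qquad \nu_2=m^2(1+\delta),$$

$$\nu_3=\nu_1+\tfrac18(Q_3^2-Q_1^2),\qquad \nu_4=\nu_2+\tfrac1{16}Q_4^2 .$$

The Gram determinant of $w_0,w_1$ is $-m^4h\neq0$, so $w_2=\sigma w_1-\tau w_0$ for some $\sigma,\tau$. Taking products with $w_0,w_1,w_2$ gives

$$\nu_{j+2}=\sigma\nu_{j+1}-\tau\nu_j,\qquad j=0,1,2. \tag{6}$$

These three equations read

$$\tau=\sigma a-1-\delta,\qquad \frac{Q_3^2-Q_1^2}{8m^2}=a\delta-\sigma h,\qquad \frac{Q_4^2}{16m^2}=\sigma(a\delta-\sigma h)-\tau\delta . \tag{7}$$

The strict Cauchy–Schwarz inequality for $d_1,d_2$ becomes

$$0<Q_2^2Q_4^2-(Q_3^2-Q_1^2)^2=-64m^4h\,[\sigma(a-1)-\delta]\,[\sigma(a+1)-\delta],$$

so that

$$\sigma_-\equiv\frac{\delta}{a+1}<\sigma<\frac{\delta}{a-1}\equiv\sigma_+ . \tag{8}$$

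Inserting (7) in (3) gives

$$\frac{D}{16m^2}=\delta(1+a+\delta)-h\,\sigma(1+\sigma). \tag{9}$$

The right side decreases strictly on the interval (8). At $\sigma_-$ it equals $\delta(1+\sigma_-)(2+\sigma_-)>2\delta>D/16m^2$. At $\sigma_+=Q_2^2/2Q_1^2<1$ it equals $\delta\sigma_+(\sigma_+-1)<0$. Hence exactly one $\sigma$ is allowed. It fixes $Q_3$ and $Q_4$, and the relation $w_2=\sigma w_1-\tau w_0$ fixes the rest of the chain.

To construct this chain, let $\chi(z)=z^2-\sigma z+\tau$. By (7) and (8), $\chi(1)<0<\chi(-1)$ and $\chi(a)=h>0$. Its roots can therefore be written as $\cos\theta\in(-1,1)$ and $\cosh\Delta y\in(1,a)$. Set

$$p_T^2=m^2\,\frac{a-\cosh\Delta y}{\cosh\Delta y-\cos\theta}>0,\qquad m_T^2=m^2+p_T^2 . \tag{10}$$

Chain (S) has $\nu_j=m_T^2\cosh^j\Delta y-p_T^2\cos^j\theta$. These numbers start with the required $\nu_0,\nu_1$ and obey (6), so all five agree with the required ones. The Cauchy–Schwarz inequality is strict for this chain, so it differs from (A). ∎

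ATLAS measured $Q_2=89.7^{+2.5}_{-3.5}$ MeV ([4], as quoted in [5]). At the central value the two solutions are:

- **(A)** $E=210.10$ MeV, $p_T=102.67$ MeV, $b=120.61$ MeV, $\cos\theta=0.89955$.
- **(S)** $m_T=183.87$ MeV, $p_T=121.47$ MeV, $\Delta y=0.2198$, $\theta=2.9866$.

Both reproduce the three pseudoscalar masses and the like-sign peak exactly.

### Solutions with fewer parameters

Result 1 uses four inputs, whereas (1) uses two. The η error can also be removed more economically.

*Three parameters.* Let rapidity grow linearly with phase, as originally proposed in [1]. The quark then follows one of Bonnor's null helices [11],

$$x(\phi)=R\,\big(\lambda^{-1}\sinh\lambda\phi,\ \cos\phi,\ \sin\phi,\ \lambda^{-1}\cosh\lambda\phi\big).$$

This gives a chain (S) with $\theta=\Delta\Phi$, $\Delta y=\lambda\Delta\Phi$, $p_T=2\kappa R\sin(\theta/2)$ and $m_T=2\kappa R\lambda^{-1}\sinh(\Delta y/2)$. The three masses are reproduced by $\kappa R=60.92$ MeV, $\Delta\Phi=3.0136$ and $\lambda=0.0729$. With no input from correlations, this solution gives $Q_2=87.2$ MeV, within the ATLAS error.

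*Two parameters.* Keep the circular arcs of [3], but start each arc along the chord of the preceding one. The azimuthal step between quanta is then $\Delta\Phi/2$, and summing the chords gives

$$m_n=\kappa R\sqrt{(n\Delta\Phi)^2-16\cos^2(\Delta\Phi/4)\,\sin^2(n\Delta\Phi/4)} . \tag{11}$$

The η and η′ masses are reproduced by $\kappa R=68.37$ MeV and $\Delta\Phi=2.8105$. Equation (11) then gives $m_1=136.9$ MeV, between the neutral and charged pion masses, and $m_4=766$ MeV.

This kinked helix fits the mesons better than (1) with the same number of parameters. Its joining rule was chosen with the masses in view, however. It also has $Q_1=174$ MeV and $Q_2=266$ MeV, which conflicts with the rank assignment of [4].

## 3 Baryon production

In [5], breakups across string loops cut ten quanta into six pieces, which go alternately to a baryon and an antibaryon. Their masses are automatically equal for the symmetric patterns $n_1(n_3)\,n_2(n_2)\,n_3(n_1)$, where brackets mark antiquark pieces and $n_1+n_2+n_3=5$. There are six such patterns.

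If the baryon receives the set $I$ of quanta, its mass is given by

$$M^2=25m^2+\sum_{i<j,\ i,j\in I}Q_{j-i}^2 . \tag{12}$$

Result 1 fixes the momentum differences at every rank:

$$\begin{aligned}\text{(A)}\quad Q_r^2&=4p_T^2\sin^2(r\theta/2)+2b^2\,[1-(-1)^r],\\ \text{(S)}\quad Q_r^2&=4p_T^2\sin^2(r\theta/2)+4m_T^2\sinh^2(r\Delta y/2).\end{aligned} \tag{13}$$

The baryon masses in Table 1 therefore need no further parameter.

**Table 1.** Baryon masses in MeV. The helix uses $\kappa R=68.4$ MeV and $\Delta\Phi=2.80$ from [5].

| $n_1+n_2+n_3$ | $I$ | helix | (A) | (S) |
|---|---|---|---|---|
| 3+1+1 | 0,1,2,4,6 | 909 | **939** | 967 |
| 1+3+1 | 0,2,3,4,8 | 942 | 955 | 1040 |
| 1+1+3 | 0,4,6,7,8 | 931 | 959 | 1061 |
| 2+2+1 | 0,1,3,4,7 | 948 | 1011 | 1051 |
| 2+1+2 | 0,1,4,6,7 | 948 | 1027 | 1085 |
| 1+2+2 | 0,3,4,7,8 | 955 | 1028 | 1109 |

The symmetric patterns selected in [5] are 1+3+1 and 2+1+2. For the helix, two other patterns lie below the proton mass. In (A) and (S), the pattern closest to the nucleon is the most compact one, and it is also the lightest of the six.

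For (A), equation (13) gives $Q_5^2=Q_1^2+2c(4c^2-1)Q_2^2$ and $Q_6^2=(4c^2-1)^2Q_2^2$. The 3+1+1 pattern has

$$M^2=25m^2+2Q_1^2+3Q_2^2+Q_3^2+2Q_4^2+Q_5^2+Q_6^2 .$$

Using (2)–(4), this becomes a relation between measured quantities,

$$M_N^2=m_{\eta'}^2-m_\eta^2+9m_\pi^2+Q_2^2\,(16c^4+8c^3-4c^2-4c+2), \tag{14}$$

with $c$ from (5). It gives

$$M_N=938.6^{+7.9}_{-5.0}\ \text{MeV},$$

where the error comes from $Q_2$. The measured isospin average is 938.9 MeV, which favours (A) over (S). The kinked helix gives 936 MeV for the same pattern.

The agreement should not be trusted beyond about 1%. Using the neutral or charged pion mass moves (14) to 930 or 943 MeV. Because $D$ is a small difference, a 1 MeV correction to $m_3$ would also move it by about 9 MeV.

The agreement for Λ noted in [5,6] does not carry over. The six-quantum pattern used there, $I=\{0,1,3,4,5,9\}$, has mass 1212 MeV in (A), against the measured 1116 MeV.

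## 4 Correlations

In a chain of charged pions, pairs with rank difference 2 have like sign. The prediction of their momentum difference in [3,6] requires a constant pitch. The following bound holds for every shape and does not need the hypotheses of Result 1.

**Result 2.** *Let $W=m_3^2-m^2$. Every quantized chain with $D\ge0$ satisfies*

$$Q_2^2\ \ge\ W\left[1-\Big(1+\frac{D}{4W}\Big)^{-1/2}\right],\qquad m_4^2\ \le\ \frac{2W^2}{W-Q_2^2}. \tag{15}$$

*Both are equalities for chains (S) with $\theta=\pi$.*

*Proof.* Take five consecutive quanta $p_1,\dots,p_5$ and put $q_k=p_k+p_{k+1}$. Expanding the products gives

$$q_k^2=m_2^2,\qquad 2q_k\cdot q_{k+1}=W,\qquad 2q_1\cdot q_4=W+D .$$

Consecutive $q_k$ therefore have a common relative rapidity $y$, with $\cosh y=W/2m_2^2$. Since $q_2-q_1=p_3-p_1$,

$$Q_2^2=W-2m_2^2=W\,(1-1/\cosh y).$$

The relative rapidity of $q_1$ and $q_4$ is at most $3y$, so

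$$W+D\le2m_2^2\cosh3y=W(4\cosh^2y-3).$$

Hence $\cosh^2y\ge1+D/4W$, which is the first bound. Similarly,

$$m_4^2=(q_1+q_3)^2\le2m_2^2(1+\cosh2y)=W^2/m_2^2,$$

which is the second. For (S) with $\theta=\pi$, the $q_k$ have no transverse component, so their rapidities add and both bounds are attained. ∎

The extremal chain with the physical masses exists. It has $C\equiv\cosh\Delta y=\sqrt{1+D/4W}=1.0242$ and $m_T^2=W/[4C(C+1)]>m^2$. Together with (2), this gives the sharp bounds

$$Q_2\ge81.4\ \text{MeV},\qquad Q_1\le247.0\ \text{MeV}. \tag{16}$$

As $m$ runs from the neutral to the charged pion mass, the first bound moves from 80.2 to 82.0 MeV and the second from 255 to 243 MeV. The measured like-sign peak thus lies about 10% above the smallest value that any string allows.

The second inequality in (15) limits the assignment of ω to $n=4$. For $Q_2\le92.2$ MeV it gives $m_4<762$ MeV, and reaching the ω mass of 782.7 MeV would require $Q_2\ge152$ MeV. No shape can remove this discrepancy while keeping the other four values.

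**Table 2.** Momentum difference $Q_r$ in MeV.

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| helix | 266 | 90 | 235 | 170 | 177 | 230 | 99 | 264 |
| (A) | 245.6 | 89.7 | 273.5 | 161.4 | 304.4 | 200.6 | 316.8 | 199.6 |
| (S) | 245.6 | 89.7 | 266.7 | 182.6 | 309.4 | 282.3 | 374.7 | 392.8 |

Longer chains can distinguish the solutions (Table 2). Both (A) and (S) have $Q_1<Q_3<Q_5$, while the helix has the opposite order. Rank difference 6 separates (A) from (S). Signs of long chains compatible with the helix were reported in [7], and I have not tested Table 2 against those data.

The common value $Q_1=245.6$ MeV is 1.9 standard deviations below the measured $266^{+8}_{-11}$ MeV [4,5]. If a value near 266 MeV is established to within a few MeV, then (16) excludes an exact description of π, η and η′ by a quantized string of any shape.

## 5 Conclusion

Quantized fragmentation does not need the helix as an assumption. Three meson masses and one correlation measurement determine the hadron momenta up to a twofold choice, and the masses alone bound the like-sign momentum difference from below. The 3% error on the η mass comes from the ideal helix. The alternating chain removes it, keeps the like-sign peak, and gives the nucleon within 1% as its lightest symmetric five-quantum baryon.

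The improvement does not cover every observable. The general solution has four parameters, it loses the Λ mass, and its opposite-sign threshold is somewhat low. The two-parameter formula (11) improves the meson masses but fails for the correlations. The ω mass stays about 3% low in (A) and (S), and Result 2 shows that this cannot be repaired by changing the shape. Measurements at rank differences 3 and 5 would decide between these chains and the ideal helix.
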